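# A short proof of global existence for quasilinear wave–Klein–Gordon systems in three space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of small-data global existence for coupled quasilinear wave–Klein–Gordon systems in $\mathbb R^{1+3}$, in the generality stated by Y. Ma in 2011. The null condition is imposed only on wave–wave interactions in the wave equations. Quasilinear terms containing $\partial_t^2$ and general cubic and higher-order terms are allowed. The whole nonlinearity is handled by two pointwise inequalities, and there is one bootstrap assumption. The only results quoted are the classical local theory and the Sobolev and Hardy inequalities in $\mathbb R^3$.

## 1. Introduction

Let $\Box=\partial_t^2-\Delta$. We consider the system
$$
\Box w+D^2w+G^{\alpha\beta}(w,\partial w)\,\partial_\alpha\partial_\beta w=F(w,\partial w) \tag{1}
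$$
for $w=(u,v)$ with values in $\mathbb R^n$. Greek indices run over $0,\dots,3$, and $a,b$ run over $1,2,3$. The constant diagonal matrix $D$ is zero on the wave components $u$ and positive on the Klein–Gordon components $v$. The matrices $G^{\alpha\beta}$ and the vector $F$ are smooth, with $G(0)=0$, $F(0)=0$ and $dF(0)=0$. We assume:

* **(S)** $G^{\alpha\beta}=G^{\beta\alpha}=(G^{\alpha\beta})^{T}$.
* **(U)** The linear part of $G$ and the quadratic part of $F$ depend only on $(v,\partial w)$.
* **(N)** In the equations for $u$, the quadratic terms that involve only $u$ are sums of null forms $N^{\alpha\beta}\partial_\alpha u_i\,\partial_\beta u_j$ and $N^{\alpha\beta\gamma}\partial_\gamma u_i\,\partial_\alpha\partial_\beta u_j$. This means that the symbol $N(\xi)$, equal to $N^{\alpha\beta}\xi_\alpha\xi_\beta$ or $N^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma$, vanishes when $\xi_0^2=\sum_a\xi_a^2$.

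**Theorem.** *Assume (S), (U) and (N). Let $B>0$ and $t_0=B+1$. There is $\varepsilon_0>0$ such that, for all smooth $w_0,w_1$ supported in $\{|x|\le B\}$ with*
$$
\varepsilon:=\|w_0\|_{H^7}+\|w_1\|_{H^6}\le\varepsilon_0,
$$
*system (1) has a unique smooth solution on $[t_0,\infty)\times\mathbb R^3$ with $(w,\partial_tw)|_{t=t_0}=(w_0,w_1)$. The solution vanishes for $|x|\ge t-1$. Elsewhere, with $s=\sqrt{t^2-|x|^2}$,*
$$
|v|\lesssim\varepsilon t^{-3/2},\qquad |\partial w|\lesssim\varepsilon t^{-1/2}s^{-1},\qquad |u|\lesssim\varepsilon t^{-1/2}s^{-1/2}.
$$
*Global existence also holds for such data that are merely in $H^7\times H^6$.*

This contains Theorem 3.1 of [12], together with the $H^7\times H^6$ statement in the remark following it. The "weak null condition" of [12] says that $N(1,-\omega)=0$ for $|\omega|=1$, which is (N) by homogeneity. Condition (U) is the vanishing condition imposed there on the coefficients $B,Q,R$. The mixed term is to be read as $Q_i^{\alpha jk}w_k\partial_\alpha w_j$, as in the proofs and appendix of [12] and in [11, 13]; the first display of $F$ in [12] transposes $j$ and $k$.

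### Previous results

The pure wave case is due to Christodoulou [1] and Klainerman [10], and the pure Klein–Gordon case to Klainerman [9] and Shatah [16]. Georgiev [4] treated coupled systems under a strong null condition. Under (N), the general proofs known to me are the following.

* **Katayama [7]** allows general higher-order terms, but no $\partial_t^2w$ in the nonlinearity. He uses weighted $L^\infty$–$L^\infty$ estimates for the wave equation, Georgiev's decay estimate for the Klein–Gordon equation, and a transformation of normal-form type.
* **Ma [12]** uses energy estimates on hyperboloids. He splits the cone into two regions, commutes vector fields with a frame adapted to the light cone, and estimates the interactions term by term. Only the quadratic terms are estimated.
* **Ma [13] and LeFloch–Ma [11]** develop that method for purely quadratic nonlinearities, with $H^6\times H^5$ data in [11]. They use a hierarchy of energy bounds and separate estimates for the second derivatives of $u$. The monograph [11] also uses a Hardy inequality along the foliation.

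Some of these works go beyond the theorem in other directions, which we do not pursue. Schwartz data and certain nonlinearities in divergence form are treated in [7], and null terms $u\,\partial^2u$ in [11, 13].

### What is new

The contribution is the proof. It uses no fundamental solution, normal form, splitting into regions, or separate estimate for $\partial_t^2u$.

It rests on one observation. Put $\sigma=s/t$. The energy on a hyperboloid controls
$$
g=(v,\ \sigma\partial w,\ u/t)
$$
in $L^2$, and *in the low-order energy identity every quadratic term has a factor from $g$*. In the wave equations this factor comes from $v$ or from the null condition. In the Klein–Gordon equations it comes from the multiplier $\sigma\partial_tv$: the mass term of the higher energy controls $\partial_tv$, so the weight $\sigma$ can be moved onto the source. One bilinear estimate therefore bounds the low-order energy of all components uniformly in time.

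This bound without loss also lets us include the higher-order terms. They need an argument, because a source $v^2\sim t^{-3}$ produces $u\sim t^{-1}$, and then $u^3$ is as large as $v^2$. For purely quadratic systems the proof is shorter still and works in $H^6\times H^5$; see the final remark.

The linear tools are known, and we reprove them.

* The energy and Sobolev inequalities on hyperboloids come from Klainerman [9] and Hörmander [5, §§7.6–7.7].
* Their use for wave components, and the use of (3) below for null forms, come from [11–13].
* The conformal energy on hyperboloids is due to Ma and Huang [14]. Dong and Wyatt [3] applied it to a wave–Klein–Gordon system.
* Energy estimates that retain the weight $\sigma$ in the source integral appear, for example, in Dong [2].

## 2. Notation and a product estimate

Implicit constants depend only on $B$ and the system. The functions whose norms we take are smooth and vanish outside the cone $\mathcal K=\{|x|\le t-1\}$. In $\mathcal K$ we have $s^2=(t-|x|)(t+|x|)\ge t$, so
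$$
1\le s\le t\le s^2,\qquad t^{-1}\le\sigma^2\le1. \tag{2}
$$

Let $L_a=t\partial_a+x^a\partial_t$. In the coordinates $(s,x)$ the coordinate derivatives are
$$
\partial_s=\sigma\partial_t,\qquad \nabla_a=t^{-1}L_a .
$$
The symbols $\partial_\alpha$ and $\partial$ always denote Cartesian derivatives. From now on $\xi=(1,-x/t)$ and $L_0=0$, so that
$$
\partial_\alpha=\xi_\alpha\partial_t+t^{-1}L_\alpha,\qquad \xi_0^2-\textstyle\sum_a\xi_a^2=\sigma^2. \tag{3}
$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^3,dx)$ at fixed $s$. A *word* $\Gamma$ of length $|\Gamma|$ is a product of $|\Gamma|$ of the fields $\partial_\alpha,L_a$. Put
$$
|f|_k=\sum_{|\Gamma|\le k}|\Gamma f|,\qquad \|f\|_k=\big\|\,|f|_k\big\|.
$$

**Commutators.** Words commute with $\Box$. Also $[L_a,\partial_t]=-\partial_a$ and $[L_a,\partial_b]=-\delta_{ab}\partial_t$. By induction, $[\Gamma,\partial_\alpha]$ is a linear combination of operators $\partial_\beta\Gamma'$ with $|\Gamma'|<|\Gamma|$. Likewise $[\Gamma,\partial_\alpha\partial_\beta]$ is a linear combination of operators $\Gamma'\partial_\gamma\partial_\delta$ with $|\Gamma'|<|\Gamma|$.

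**Weights.** Each field maps $s^2$ and every affine function to an affine function. Affine functions are $O(t)$ in $\mathcal K$. Thus $|t|_k+|x|_k\lesssim t$ and, by (2), $|s^2|_k\lesssim s^2$. The chain and Leibniz rules give
$$
|\xi|_k\lesssim1,\qquad |t^\lambda s^\mu f|_k\approx t^\lambda s^\mu|f|_k \tag{4}
$$
for fixed real $\lambda,\mu$. (The lower bound is the upper bound for the reciprocal weight.) We use (4) freely to move weights in and out of $|\cdot|_k$.

**Sobolev inequalities.** At fixed $s$,
$$
\|t^{3/4}f\|_{L^4}\lesssim\|f\|_1,\qquad \|t^{3/2}f\|_{L^\infty}\lesssim\|f\|_2. \tag{5}
$$
Indeed, $|\nabla t|\le1$, so $\|tf\|_{L^6}\lesssim\|\nabla(tf)\|\lesssim\|f\|_1$. The first bound follows from Hölder's inequality $\|t^{3/4}f\|_{L^4}\le\|f\|^{1/4}\|tf\|_{L^6}^{3/4}$. For the second, rescale the embedding $H^2\subset L^\infty$ to the ball of radius $t(x_0)/2$ about a point $x_0$. On that ball $t\approx t(x_0)$, while $t\nabla_a=L_a$ and $t^2\nabla_a\nabla_b=L_aL_b+\xi_aL_b$.

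**Products.** For two or three functions define
$$
[f_1,\dots,f_m]_k=\sum|f_1|_{\ell_1}\cdots|f_m|_{\ell_m},
$$
where the sum is over all $\ell_i\le k$ with $\ell_1+\dots+\ell_m\le k+1$.

**Lemma 1.** *For $3\le k\le6$,*
$$
\|t^{3/2}[f,h]_k\|\lesssim\|f\|_3\|h\|_k+\|f\|_k\|h\|_3,\qquad 
\|t^{3}[f,f,f]_k\|\lesssim\|f\|_3^2\|f\|_k .
$$

*Proof.* In each term, order the factors so that $\ell_1\ge\ell_2\ge\ell_3$. Then $\ell_2\le3$. Apply Hölder's inequality with the following exponents, ignoring the third factor if there are only two.

| Case | Consequence | Exponents $q_i$ |
|---|---|---|
| $\ell_2\le1$ | $\ell_1\le k$ | $2,\infty,\infty$ |
| $\ell_2=2,\ \ell_3\le1$ | $\ell_1\le k-1$ | $4,4,\infty$ |
| $\ell_2=\ell_3=2$ | $\ell_1\le k-3$ | $\infty,4,4$ |
| $\ell_2=3$ | $\ell_1\le k-2,\ \ell_3\le1$ | $\infty,2,\infty$ |

Give the $i$-th factor the weight $t^{3/2-3/q_i}$. These weights multiply to $t^{3(m-1)/2}$. By (5), the exponents $2,4,\infty$ cost $0,1,2$ derivatives respectively. So the first factor needs at most $k$ derivatives and the others at most $3$. ∎

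## 3. Two energies

Let $A=2x\cdot\nabla+3$, which is skew-symmetric on $L^2(\mathbb R^3)$. Since $\partial_\alpha s=\xi_\alpha/\sigma$ and $\Box s=3/s$, the chain rule gives
$$
\Box=\partial_s^2+s^{-1}A\partial_s-\nabla\cdot\nabla .
$$
Put $K=s\partial_s+A-1$, and define the energy and the conformal energy by
$$
e(\phi)=\|\partial_s\phi\|^2+\|\nabla\phi\|^2+\|D\phi\|^2,\qquad 
c(\phi)=\|K\phi\|^2+s^2\|\nabla\phi\|^2 .
$$
With a prime denoting $d/ds$, they satisfy
$$
\tfrac12e(\phi)'=\langle(\Box+D^2)\phi,\ \sigma\partial_t\phi\rangle,\qquad 
\tfrac12c(\phi)'=s\langle\Box\phi,K\phi\rangle. \tag{6}
$$
The first identity follows at once from the skew-symmetry of $A$. For the second, note that $\partial_sK\phi=s(\Box\phi+\nabla\cdot\nabla\phi)$ and $\nabla K\phi=(s\partial_s+A+1)\nabla\phi$. Hence
$$
\tfrac12\big(\|K\phi\|^2\big)'
=s\langle\Box\phi,K\phi\rangle-s\langle\nabla\phi,(s\partial_s+1)\nabla\phi\rangle
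=s\langle\Box\phi,K\phi\rangle-\tfrac12\big(s^2\|\nabla\phi\|^2\big)'.
$$

By (3) and Hardy's inequality,
$$
\|\sigma\partial\phi\|^2\lesssim e(\phi),\qquad \|\phi/t\|\le\big\|\phi/|x|\big\|\le2\|\nabla\phi\|. \tag{7}
$$

Now let $w$ solve (1). For $k\in\{4,6\}$ set
$$
E_k^2=\sum_{|\Gamma|\le k}e(\Gamma w),\qquad 
C_k^2=\sum_{|\Gamma|\le k-2}c(\Gamma u),\qquad 
M_k=E_k+s^{-1/2}C_k .
$$
We use three lists of functions:
$$
z=(w,\partial w),\qquad p=(v,\partial w),\qquad g=(v,\sigma\partial w,u/t).
$$
Here $z$ is the argument of $F$ and $G$, and $p$ is the part of $z$ allowed in quadratic terms.

**Lemma 2.** *For $k\in\{4,6\}$,*
$$
\|\sigma p\|_k\lesssim\|g\|_k\lesssim E_k,\qquad 
\|\sigma z\|_k\lesssim sE_k,\qquad 
\|\sigma z\|_{k-1}\lesssim s^{1/2}M_k .
$$

*Proof.* The first chain follows from (4), the commutator rule, the mass term in $e$, and (7) applied to $\Gamma w$. The second bound follows from the first, because $\sigma u=s\,(u/t)$.

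For the third, it remains to show that $\|\sigma\Gamma u\|\lesssim E_k+C_k$ when $|\Gamma|\le k-1$. If $\Gamma$ is empty, then $\|\sigma u\|\le2s\|\nabla u\|\le 2C_k$ by (7). If $\Gamma=L_a\Gamma'$, then $\|\sigma\Gamma u\|=s\|\nabla_a\Gamma'u\|\le C_k$. If $\Gamma=\partial_\alpha\Gamma'$, then $\|\sigma\Gamma u\|\lesssim E_k$ by (7). ∎

Lemma 2 and (5) give
$$
|v|\lesssim M_4\,t^{-3/2},\qquad |p|_1\lesssim M_4\,t^{-1/2}s^{-1},\qquad |z|_1\lesssim M_4\,t^{-1/2}s^{-1/2}. \tag{8}
$$

Our only bootstrap assumption is
$$
M_4\le\eta, \tag{9}
$$
where $\eta\le 1$ is a small constant. Implicit constants do not depend on $\eta$. For small $\eta$, (8) gives $|z|_1\le1$. Then (U) and (2) give
$$
|G|_1\lesssim|p|_1+|z|_1^2\lesssim M_4/t\le\eta\sigma^2. \tag{10}
$$

## 4. The nonlinearity

Let $P=\Box+D^2+G^{\alpha\beta}(z)\partial_\alpha\partial_\beta$.

**Lemma 3.** *Assume (9). For $k\in\{4,6\}$ and $|\Gamma|\le6$,*
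$$
|\Box u|_{k-2}+\sigma|(\Box+D^2)v|_{k-2}\lesssim[g,p]_k+[z,z,z]_{k-1}, \tag{11}
$$
$$
|P\Gamma w|\lesssim[p,p]_6+[z,z,z]_6. \tag{12}
$$

*Proof.* For (11) we apply at most $k-2$ fields to
$$
(\Box+D^2)w=F-G^{\alpha\beta}\partial_\alpha\partial_\beta w .
$$
For (12), the Leibniz and commutator rules show that $P\Gamma w-\Gamma F$ is a linear combination of terms
$$
(\Gamma_1G)(\Gamma_2\partial^2w),\qquad |\Gamma_1|+|\Gamma_2|\le6,\quad|\Gamma_2|\le5.
$$
In both cases we regard $\partial^2w$ as a word of length one applied to $\partial w$. We split the nonlinearity into its quadratic Taylor part and a remainder.

*The remainder.* By Taylor's formula and the chain rule, the remainder contributes bounded multiples of products of at least three factors $\Gamma_iz$. In (11) the total length of the words is at most $k-1$. In (12) each length is at most $6$ and the total is at most $7$. In either case all but the three longest words have length at most one, so the corresponding factors are bounded by $|z|_1\le1$. This gives the trilinear terms in (11) and (12).

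*General quadratic terms.* By (U), each quadratic term is a component of $p$ times a component of $p$ or of $\partial^2w$. These terms contribute $O([p,p]_6)$ to (12). To the second term of (11) they contribute $O(\sigma[p,p]_k)$, and $\sigma[p,p]_k\lesssim[g,p]_k$.

*Quadratic terms in the wave equations.* A term that contains $v$ has the form $\partial^iv\cdot\partial^jp$, with orders $i+j\le2$. It contributes $O([v,p]_k)$, which is $O([g,p]_k)$.

The other terms are null forms in two components $\phi,\psi$ of $u$. By (3),
$$
\partial_\alpha\phi\,\partial_\beta\psi
=\xi_\alpha\xi_\beta\,\partial_t\phi\,\partial_t\psi
+t^{-1}\big(L_\alpha\phi\,\partial_\beta\psi+\xi_\alpha\partial_t\phi\,L_\beta\psi\big),
$$
$$
\partial_\gamma\phi\,\partial_\alpha\partial_\beta\psi
=\xi_\alpha\xi_\beta\xi_\gamma\,\partial_t\phi\,\partial_t^2\psi
+t^{-1}\big(L_\gamma\phi\,\partial_\alpha\partial_\beta\psi
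+\xi_\gamma\partial_t\phi\,(L_\alpha\partial_\beta\psi+\xi_\alpha L_\beta\partial_t\psi)\big).
$$
By (4), the terms with $t^{-1}$ contribute $O([u/t,\partial u]_k)$.

After contraction with $N$, the leading terms have the coefficient $N(\xi)$. The polynomial $N$ is divisible by $\xi_0^2-\sum\xi_a^2$, because the remainder on division is affine in $\xi_0$ and vanishes at both roots. By (3), $N(\xi)$ is therefore $\sigma^2$ times a polynomial in $\xi$. So the leading terms contribute $O([\sigma\partial u,\partial u]_k)$. Both contributions are $O([g,p]_k)$. ∎

We now take $L^2$ norms. By (2),
$$
t^{3/2}\sigma\ge s^{3/2},\qquad t^{3/2}\sigma^2\ge s,\qquad t^3\sigma^3=s^3 .
$$
Lemmas 1 and 2 therefore give, for $k\in\{4,6\}$ and $3\le j\le6$,
$$
\begin{aligned}
\|[g,p]_k\|&\lesssim s^{-3/2}\,\|t^{3/2}[g,\sigma p]_k\|\lesssim s^{-3/2}M_4M_k,\\
\|[p,p]_6\|&\lesssim s^{-1}\,\|t^{3/2}[\sigma p,\sigma p]_6\|\lesssim s^{-1}M_4M_6,\\
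\|[z,z,z]_j\|&\lesssim s^{-3}\,\|t^{3}[\sigma z,\sigma z,\sigma z]_j\|\lesssim s^{-2}M_4^2\,\|\sigma z\|_j .
\end{aligned}
$$
Insert these into Lemma 3, using $\|\sigma z\|_{k-1}\lesssim s^{1/2}M_k$ in (11) and $\|\sigma z\|_6\lesssim sM_6$ in (12). Under (9) we obtain
$$
\|\Box u\|_{k-2}+\|\sigma(\Box+D^2)v\|_{k-2}\lesssim\eta\,s^{-3/2}M_k\qquad(k=4,6), \tag{13}
$$
$$
\|P\Gamma w\|\lesssim\eta\,s^{-1}M_6\qquad(|\Gamma|\le6). \tag{14}
$$

## 5. The a priori estimate

Put $s_0=t_0$.

**Proposition 4.** *There are constants $\eta,C_*>0$ with the following property. If a smooth solution supported in $\mathcal K$ satisfies (9) on an interval $[s_0,S)$, then $M_4\le C_*M_6(s_0)$ on that interval.*

*Proof.* Write $m=M_6(s_0)$. We derive three integral inequalities.

*Conformal energy.* By (6) and (13), $(C_k^2)'\lesssim\eta s^{-1/2}M_kC_k$. Hence
$$
s^{-1/2}C_k(s)\lesssim m+\eta\,s^{-1/2}\int_{s_0}^s\tau^{-1/2}M_k\,d\tau\qquad(k=4,6). \tag{15}
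$$

*Low-order energy.* Apply the first identity in (6) to $\Gamma w$ with $|\Gamma|\le4$. In the Klein–Gordon components, move the weight $\sigma$ onto the source. This gives
$$
(E_4^2)'\lesssim\|\Box u\|_4\,E_4+\|\sigma(\Box+D^2)v\|_4\,\|v\|_5 .
$$
Since $E_4+\|v\|_5\lesssim M_6$, estimate (13) with $k=6$ yields
$$
E_4(s)^2\lesssim m^2+\eta\int_{s_0}^s\tau^{-3/2}M_6^2\,d\tau. \tag{16}
$$

*Top-order energy.* By (S), for any $\phi$,
$$
\partial_t\phi\cdot G^{\alpha\beta}\partial_\alpha\partial_\beta\phi
=\partial_\alpha J^\alpha+O(|\partial G||\partial\phi|^2),
$$
where
$$
J^\alpha=\partial_t\phi\cdot G^{\alpha\beta}\partial_\beta\phi-\tfrac12\delta^\alpha_0\,\partial_\beta\phi\cdot G^{\beta\gamma}\partial_\gamma\phi .
$$
Since $dt\,dx=\sigma\,ds\,dx$, the divergence theorem gives $\int\sigma\,\partial_\alpha J^\alpha dx=\big(\int\xi_\alpha J^\alpha dx\big)'$. Set
$$
\tilde e(\phi)=e(\phi)+2\int\xi_\alpha J^\alpha\,dx .
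$$
By (10), $|G|\lesssim\eta\sigma^2$ and $\sigma|\partial G|\lesssim\eta\sigma/t=\eta s^{-1}\sigma^2$. For small $\eta$, (6) and (7) therefore imply
$$
\tilde e(\phi)\approx e(\phi),\qquad 
\tilde e(\phi)'\lesssim\|P\phi\|\,e(\phi)^{1/2}+\eta s^{-1}e(\phi).
$$
Sum over $\phi=\Gamma w$ with $|\Gamma|\le6$. By (14), the sum has derivative $\lesssim\eta s^{-1}M_6E_6$, and it is comparable to $E_6^2$. Thus
$$
E_6(s)\lesssim m+\eta\int_{s_0}^s\tau^{-1}M_6\,d\tau. \tag{17}
$$

*Conclusion.* Add (17) to (15) with $k=6$, and use $s^{-1/2}\tau^{-1/2}\le\tau^{-1}$. This gives $M_6(s)\lesssim m+\eta\int_{s_0}^s\tau^{-1}M_6\,d\tau$. By Gronwall's inequality, $M_6\lesssim m\,s^{1/8}$ if $\eta$ is small.

The integrand in (16) is then $O(m^2\tau^{-5/4})$, so $E_4\lesssim m$. Adding (15) with $k=4$, we find
$$
M_4(s)\lesssim m+\eta\sup_{[s_0,s]}M_4 .
$$
Take the supremum over a compact subinterval $[s_0,s_1]$. For small $\eta$ the last term is absorbed. ∎

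## 6. Proof of the theorem

We use the classical local theory in the following form; see [6, 8], [15, Ch. 2] and [17, Ch. 16]. Consider a system $a^{\alpha\beta}\partial_{y^\alpha}\partial_{y^\beta}w=f$ that admits the zero solution. Suppose that $a^{\alpha\beta}$ and $f$ are smooth in $(y,w,\partial_yw)$, and that $a^{\alpha\beta}=a^{\beta\alpha}$ are symmetric matrices. Call the system *hyperbolic* where $a^{00}$ and the block matrix $(-a^{ab})$ are positive definite. There it is a symmetric hyperbolic system for $(w,\partial_yw)$.

* **(L1)** Smooth compactly supported data on a slice $y^0=\text{const}$, at which the system is hyperbolic, have a unique smooth local solution. A solution with bounded support on a bounded $y^0$-interval continues past that interval if its derivatives of order at most two are bounded and the system is uniformly hyperbolic along it.
* **(L2)** In Cartesian coordinates, (1) is locally well posed for small data in $H^7\times H^6$, with continuous dependence and the same continuation criterion. On a fixed time interval, data of sufficiently small norm $\varepsilon$ give a solution whose space-time derivatives of order at most seven are $O(\varepsilon)$ in $L^\infty_tL^2_x$.

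**Support.** A smooth solution satisfies $|\Box w|\le C(|w|+|\partial w|)$ on each compact set, because $F(0)=0$ and $G(0)=0$. The usual energy inequality in backward light cones then shows that $w$ vanishes outside $\mathcal K$.

**Reaching the first hyperboloid.** By (L2), for small $\varepsilon$ the solution exists for $t_0\le t\le t_0^2+1$. By (2), this slab contains the compact region
$$
\Omega=\mathcal K\cap\{t\ge t_0,\ s\le s_0\}.
$$
Let $\phi=\Gamma w$ with $|\Gamma|\le6$. Sobolev's inequality in $\mathbb R^3$ gives $|z|_3\lesssim\varepsilon$ on $\Omega$. The pointwise estimate (12) used only $|z|_1\le1$, so it holds on $\Omega$. Each product in (12) has at most one factor of order greater than three. Hence $\|P\phi\|_{L^2(\Omega)}\lesssim\varepsilon$.

Integrate $\partial_t\phi\cdot P\phi$ over $\Omega$, using the divergence form in Section 5. The bulk terms and the flux through $t=t_0$ are $O(\varepsilon^2)$. The flux through $s=s_0$ is $\frac12\tilde e(\phi)$, which is comparable to $e(\phi)$ because $G=O(\varepsilon)$. Therefore $E_6(s_0)\lesssim\varepsilon$. Since $x$ is bounded on $\Omega$, (7) gives $C_6(s_0)\lesssim E_6(s_0)$. Thus
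$$
M_6(s_0)\lesssim\varepsilon .
$$

**Continuation.** Fix $\eta$ as in Proposition 4. Let $S$ be the supremum of those $s_1$ for which the solution exists up to $s=s_1$ and satisfies (9) on $[s_0,s_1]$. If $\varepsilon_0$ is small, then $S>s_0$, and Proposition 4 gives
$$
M_4\le C\varepsilon\le\eta/2\quad\text{on }[s_0,S).
$$

Suppose that $S<\infty$. In the coordinates $(s,x)$, system (1) has
$$
a^{00}=I+\sigma^{-2}G^{\alpha\beta}\xi_\alpha\xi_\beta,\qquad -a^{ab}=\delta^{ab}I-G^{ab}.
$$
By (10), it is uniformly hyperbolic along $w$. By (2) the support of $w$ in $\{s_0\le s<S\}$ is bounded, and by (8) so are its derivatives of order at most two. By (L1) the solution continues past $S$. By continuity of $M_4$, so does (9). This contradicts the definition of $S$, so $S=\infty$.

We now have a smooth solution on $\Omega$ and on $\{s\ge s_0\}$. Extended by zero outside $\mathcal K$, it is defined for all $t\ge t_0$. Uniqueness follows from local uniqueness. The decay estimates follow from (8) for $s\ge s_0$, and from $|z|\lesssim\varepsilon$ on $\Omega$.

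**Data in $H^7\times H^6$.** Mollify the data and apply the smooth result with $B+1$ in place of $B$, after a translation in time. By (8), the resulting global solutions are uniformly $O(\varepsilon)$ in $C^2$. By continuous dependence, the local $H^7\times H^6$ solution obeys the same bound throughout its lifespan. By (L2) it is global. ∎

**Remark (quadratic systems).** Suppose that $G$ is linear and $F$ is quadratic. Then the trilinear terms in Lemma 3 are absent, so the conformal energy can be deleted and $M_k$ replaced by $E_k$. Lemma 1 and (10) need only three derivatives in the low norm, so the orders $(4,6)$ can be replaced by $(3,5)$. Under the assumption $E_3\le\eta$, the a priori estimate reduces to
$$
E_5(s)\lesssim\varepsilon+\eta\int_{s_0}^s\tau^{-1}E_5\,d\tau,\qquad 
E_3(s)^2\lesssim\varepsilon^2+\eta\int_{s_0}^s\tau^{-3/2}E_5^2\,d\tau .
$$
This gives global existence for data small in $H^6\times H^5$, the regularity in [11].
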